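# Short proofs of König's theorems on the Hausdorff distance of convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** König (2014) proved two principal theorems on the Hausdorff distance in unbounded dimension. The first says that the distance is hard to compute when a polytope is given by inequalities. The second is a John-type criterion for optimal matching under homotheties. We give short, self-contained proofs of both. The hardness proof uses one rational gadget that does not depend on the norm, and it also settles the cases König left open. The criterion follows from one separating hyperplane and Carathéodory's theorem.

## 1. Statements and previous work

For nonempty compact sets $P,Q\subseteq\mathbb R^d$, the Hausdorff distance in the $\ell_p$ norm is
$$\delta_p(P,Q)=\max\Big\{\max_{x\in P}\operatorname{dist}_p(x,Q),\ \max_{x\in Q}\operatorname{dist}_p(x,P)\Big\}.$$
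König's paper [1] has two halves, on evaluation and on matching. We reprove the main theorem of each. The two proofs are independent.

### Evaluation

Fix $p\in\{1,2,\dots\}\cup\{\infty\}$. As in [1], exponents $p$ are omitted when $p=\infty$.

The problem **Hausdorff$_p$-H-H** asks whether $\delta_p(P,Q)^p\ge\tau$, for a rational number $\tau$ and polytopes $P,Q\subseteq\mathbb R^d$ given by rational inequalities. In **Hausdorff$_p$-V-H**, one of the polytopes is instead given as the convex hull of rational points. The parameter is $d$.

**Theorem 1.** *For every $p\in\{1,2,\dots\}\cup\{\infty\}$, both problems are NP-hard and W[1]-hard, even for polytopes symmetric about the origin.*

The best previous result I know is [1, Theorem 3.12], which gives the following.

| | $p=1$ | $2\le p<\infty$ | $p=\infty$ |
|---|---|---|---|
| H-H | NP-hard, W[1]-hard | NP-hard, W[1]-hard | left open |
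| V-H | NP-hard | NP-hard, W[1]-hard | left open |

Its proof combines three reductions.

- NP-hardness is imported from norm maximization [2, 3].
- W[1]-hardness for $2\le p<\infty$ is imported from Knauer, König and Werner [4]. Their proof places irrational points on the $\ell_p$ circle, estimates curvature and controls rounding errors, in seven lemmas.
- The H-H case for $p=1$ has its own reduction, built on a rounded regular polygon [1, Lemma 3.9].

Recent work on norm maximization [5] concerns zonotopes given by generators, which is a different input model.

Section 2 replaces all three reductions by one gadget and two short ways of reading it. It needs no rounding, no curvature estimate and no result on norm maximization. The only hardness result it uses is that Clique is NP-hard, and W[1]-hard in the clique size [6].

Encoding a clique in $k$ orthogonal planes, with an inequality for each forbidden pair, is taken from [1, 4]. Rational points on the circle are a standard device, used for example in [5]. What is new is to encode the clique in a *containment* of polytopes, which involves no norm, and then turn containment into distance. Related containment problems are known to be coNP-complete [7, 8], but we do not use those results.

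### Matching

Here the norm is Euclidean, $\delta=\delta_2$, $B$ is the unit ball, and $\Pi_Kx$ is the point of $K$ nearest to $x$. Say that $P$ is in *optimal position* with respect to $Q$ if
$$\delta(P,Q)\le\delta(\alpha P+c,Q)\qquad\text{for all }\alpha>0,\ c\in\mathbb R^d.$$
Define vectors in $\mathbb R^{d+1}$ by
$$f(x)=\big((x-\Pi_Qx)\cdot x,\ \ x-\Pi_Qx\big),\qquad g(x)=\big((\Pi_Px-x)\cdot\Pi_Px,\ \ \Pi_Px-x\big).$$

**Theorem 2.** *Let $P,Q\subseteq\mathbb R^d$ be nonempty, compact and convex. Then $P$ is in optimal position with respect to $Q$ if and only if there are $\rho\ge0$, $R\subseteq P$ and $S\subseteq Q$ with $|R|+|S|\le d+2$ such that*

1. *$P\subseteq Q+\rho B$ and $Q\subseteq P+\rho B$;*
2. *$\operatorname{dist}(x,Q)=\rho$ for all $x\in R$, and $\operatorname{dist}(x,P)=\rho$ for all $x\in S$;*
3. *$0\in\operatorname{conv}\big(f(R)\cup g(S)\big)$.*

This is [1, Theorem 4.6], where both bodies are also assumed to contain the origin in their interiors. The proof there is the only one I know. It needs four lemmas, on normal cones of parallel bodies, derivatives of distance functions and subgradients of suprema. It then proves necessity by a separation followed by two perturbation arguments.

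Section 3 needs none of these lemmas and neither perturbation argument. In terms of support functions, matching is a *linear* problem of uniform approximation. Condition 3 is then the classical "zero in the convex hull" form of Kolmogorov's criterion [9, Chapter 3]. We prove the case of that criterion that we need.

## 2. Proof of Theorem 1

### 2.1 The gadget

Let $G$ be a graph on $\{1,\dots,n\}$ and let $2\le k\le n$. Say that two vertices *clash* if they are equal or nonadjacent. Thus $v_1,\dots,v_k$ form a $k$-clique exactly when no two entries clash.

To the vertex $v$ assign the vector
$$c_v=\frac{(1-s^2,\ 2s)}{1+s^2},\qquad\text{where } s=\frac{v-1}{n-1}.$$
These are distinct rational Euclidean unit vectors with nonnegative entries, and $c_1=(1,0)$, $c_n=(0,1)$. Put
$$\varepsilon=1-\max_{u\ne v}c_u\cdot c_v\in(0,1],\qquad \gamma=\frac{\varepsilon}{2k},\qquad \nu(z)=\max_v|c_v\cdot z|.$$
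Then $\nu$ is a norm on $\mathbb R^2$, and $\nu(z)\ge\|z\|_\infty$.

Write points of $\mathbb R^{2k}$ as $x=(x_1,\dots,x_k)$ with $x_i\in\mathbb R^2$. Let $P$ be defined by
$$
\begin{aligned}
&\text{(a)} && |c_v\cdot x_i|\le1 &&\text{for all } i,v,\\
&\text{(b)} && |c_u\cdot x_i-c_v\cdot x_i|\le1 &&\text{for all } i,u,v,\\
&\text{(c)} && |c_u\cdot x_i|+|c_v\cdot x_j|\le2-\varepsilon &&\text{for all } i\ne j\text{ and all clashing }u,v.
\end{aligned}
$$
These amount to $O(k^2n^2)$ linear inequalities. Let
$$Q=\Big\{x:\ \sum_{i=1}^k\nu(x_i)\le k-\varepsilon\Big\}.$$
Both $P$ and $Q$ are origin-symmetric polytopes.

**Lemma 3.**

(i) *If $G$ has no $k$-clique, then $P\subseteq Q$.*

(ii) *If $v_1,\dots,v_k$ form a clique, then $x^*=(c_{v_1},\dots,c_{v_k})$ lies in $P$. Moreover, $\|x^*-y\|_p\ge\gamma$ whenever $x^*\cdot y\le k-\varepsilon$.*

*Proof.* (i) Given $x\in P$, choose $v_i$ with $\nu(x_i)=|c_{v_i}\cdot x_i|$. Two of the $v_i$ clash. By (c), their terms in $\sum_i\nu(x_i)$ add up to at most $2-\varepsilon$. By (a), each other term is at most $1$.

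(ii) All products $c_u\cdot c_v$ lie in $[0,1]$, which gives (a) and (b). In (c), the clashing pair $(u,v)$ differs from $(v_i,v_j)$, so one of the two terms is at most $1-\varepsilon$. Finally, $x^*\cdot x^*=k$ and $\|x^*\|_1\le2k$, so
$$\varepsilon\le x^*\cdot(x^*-y)\le2k\|x^*-y\|_\infty\le 2k\|x^*-y\|_p.\qquad\square$$

### 2.2 The V-H problem: take a prism

The polytope $Q$ is a ball of the norm $\sum_i\nu(x_i)$. It is therefore the convex hull of $k$ copies of the polygon $\{z:\nu(z)\le k-\varepsilon\}$, one in each of the $k$ coordinate planes. This polygon has at most $2n$ vertices, which are found by intersecting pairs of its defining lines. So we can list the vertices of $Q$ in polynomial time.

Let $D=\max_{x\in P}\operatorname{dist}_p(x,Q)$. If there is no $k$-clique, then $D=0$ by Lemma 3(i). If there is one, then $D\ge\gamma$ by Lemma 3(ii), because every $y\in Q$ satisfies $x^*\cdot y\le\sum_i\nu(y_i)\le k-\varepsilon$.

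It remains to make the distance from $Q$ to $P$ irrelevant. For $x\in\mathbb R^{2k}$ and $s\in\mathbb R$, put
$$J(x,s)=\begin{cases}(x,s)&\text{if }p<\infty,\\ (s\mathbf 1+x,\ s\mathbf 1-x)&\text{if }p=\infty,\end{cases}$$
where $\mathbf 1$ is the all-ones vector. In both cases $J$ is linear and injective, and
$$\|J(x,s)\|_p^p=\|x\|_p^p+|s|^p.$$
For $p=\infty$, this follows from $\max(|s+a|,|s-a|)=|s|+|a|$. Set
$$P'=J\big(P\times[-2k,2k]\big),\qquad Q'=J\big(Q\times\{0\}\big).$$
The vertices of $Q'$ are the images of those of $Q\times\{0\}$. Inequalities for $P'$ are obtained by substituting a left inverse of $J$ and adding the equations of its image.

We have $\operatorname{dist}_p(J(x,s),Q')^p=\operatorname{dist}_p(x,Q)^p+|s|^p$, whose maximum over $P'$ is $D^p+(2k)^p$. In the other direction, every point of $Q'$ is within $2k$ of $0\in P'$, since $\|y\|_p\le\|y\|_1\le2\sum_i\nu(y_i)\le2k$ for $y\in Q$. Hence
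$$\delta_p(P',Q')^p=D^p+(2k)^p.$$
So $G$ has a $k$-clique if and only if $\delta_p(P',Q')^p\ge\gamma^p+(2k)^p$.

### 2.3 The H-H problem: add variables and shrink them

The polytope $Q$ has too many facets to list, so we use $k$ extra variables instead. Put $r=1-\varepsilon/k\in[\tfrac12,1)$ and
$$K=\Big\{(x,t)\in P\times\mathbb R^k:\ \sum_it_i=0,\quad |c_v\cdot x_i-t_i|\le r\ \text{ for all }i,v\Big\}.$$
By (a), $|t_i|\le2$ on $K$. With $\eta=\gamma/(4k)$, set
$$P''=P\times\{0\},\qquad Q''=\{(x,\eta t):(x,t)\in K\}.$$
Both are polytopes in $\mathbb R^{3k}$ given by explicit inequalities.

*Suppose $v_1,\dots,v_k$ form a clique.* Every $(y,t)\in K$ satisfies
$$x^*\cdot y=\sum_i(c_{v_i}\cdot y_i-t_i)\le kr=k-\varepsilon.$$
By Lemma 3(ii), the point $(x^*,0)\in P''$ has distance at least $\gamma$ from $Q''$.

*Suppose there is no $k$-clique.* We claim that every $x\in P$ extends to a point $(x,t)\in K$. The inequalities on $t_i$ say that $a_i\le t_i\le b_i$, where
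$$a_i=\max_v(c_v\cdot x_i)-r,\qquad b_i=\min_v(c_v\cdot x_i)+r.$$
By (b) and $2r\ge1$, we have $a_i\le b_i$. Lemma 3(i) gives $\sum_i\nu(x_i)\le kr$, so $\sum_ia_i\le0\le\sum_ib_i$. Some point $t$ on the segment from $a$ to $b$ therefore has coordinate sum zero, which proves the claim.

Thus every point of $P''$ or $Q''$ belongs to a pair $(x,0)\in P''$, $(x,\eta t)\in Q''$. Such a pair is at distance at most $\eta\|t\|_1\le2k\eta=\gamma/2$.

So $G$ has a $k$-clique if and only if $\delta_p(P'',Q'')^p\ge\gamma^p$.

Both reductions run in polynomial time and produce origin-symmetric rational polytopes in dimension at most $4k$. This proves NP-hardness and W[1]-hardness together. ∎

**Remark.** Dividing $\eta$ by an integer $N\ge1$ widens the gap in §2.3 to $\gamma$ versus $\gamma/(2N)$, at a cost of $O(\log N)$ bits per coefficient. So, unless P = NP, the Hausdorff distance of two symmetric H-polytopes cannot be approximated in polynomial time within a factor $2^{d^c}$, for any constant $c$.

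## 3. Proof of Theorem 2

Let $h_K(u)=\max_{x\in K}u\cdot x$. Throughout, $u$ denotes a unit vector. Besides the separation theorem and Carathéodory's theorem, we use two textbook facts about nonempty compact convex sets [10, Chapter 1].

- For $\rho\ge0$, we have $K\subseteq L+\rho B$ if and only if $h_K(u)\le h_L(u)+\rho$ for all $u$. Hence $\delta(K,L)=\max_u|h_K(u)-h_L(u)|$.
- The linear function $z\mapsto(x-\Pi_Lx)\cdot z$ attains its maximum over $L$ at $\Pi_Lx$.

Condition 3 forces $R\cup S\ne\emptyset$, and conditions 1 and 2 then force $\rho=\delta(P,Q)$. Fix this value of $\rho$, so that condition 1 holds. If $\rho=0$, then $P=Q$ is optimal, and any one-point $R$ with $S=\emptyset$ satisfies the conditions. So assume $\rho>0$.

Define
$$z(u)=\big(h_P(u),\ u,\ h_P(u)-h_Q(u)\big),\qquad Z=\{\pm z(u):\|u\|=1\}\subseteq\mathbb R^{d+1}\times\mathbb R.$$
The set $Z$ is compact and symmetric. Call the last coordinate the *height*. The greatest height in $Z$ is $\rho$.

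**Step 1. $P$ is in optimal position if and only if $(0,\rho)\in\operatorname{conv}Z$.**

For $y=(\beta,c)\in\mathbb R\times\mathbb R^d$, let $F(y)=\max_{z\in Z}(y,1)\cdot z$. This function is convex, and $F(0)=\rho$. For $\beta>-1$,
$$F(y)=\max_u\big|(1+\beta)h_P(u)+c\cdot u-h_Q(u)\big|=\delta\big((1+\beta)P+c,\ Q\big).$$

If $(0,\rho)\in\operatorname{conv}Z$, then $F(y)\ge(y,1)\cdot(0,\rho)=\rho$ for all $y$. So $P$ is optimal.

Otherwise, strict separation gives $(y,s)$ with $(y,s)\cdot z<s\rho$ for all $z\in\operatorname{conv}Z$. Taking $z=0$ shows that $s>0$, so we may scale to $s=1$. Then $F(y)<\rho$, and by convexity $F(\lambda y)<\rho$ for $0<\lambda\le1$. For small $\lambda$ we have $\lambda\beta>-1$, so $P$ is not optimal.

**Step 2. The points of $Z$ at height $\rho$ are exactly the points $(w/\rho,\ \rho)$ with $w$ in**
$$W=\{f(x):x\in P,\ \operatorname{dist}(x,Q)=\rho\}\ \cup\ \{g(x):x\in Q,\ \operatorname{dist}(x,P)=\rho\}.$$

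Let $(K,L)$ be $(P,Q)$ or $(Q,P)$. We claim that
$$h_K(u)-h_L(u)=\rho\quad\Longleftrightarrow\quad x-\Pi_Lx=\rho u\ \text{ for some }x\in K,$$
and that every such $x$ satisfies $h_K(u)=u\cdot x$ and $h_L(u)=u\cdot\Pi_Lx$.

If the left side holds, take $x\in K$ with $u\cdot x=h_K(u)$. Then
$$\rho\le u\cdot(x-\Pi_Lx)\le\|x-\Pi_Lx\|\le\rho,$$
which forces $x-\Pi_Lx=\rho u$.

Conversely, suppose $x\in K$ and $x-\Pi_Lx=\rho u$. The second fact above gives $h_L(u)=u\cdot\Pi_Lx$. Therefore
$$h_L(u)+\rho=u\cdot x\le h_K(u)\le h_L(u)+\rho,$$
and equality holds throughout. This proves the claim.

For $(K,L)=(P,Q)$, the left side of the claim says that $z(u)$ has height $\rho$, and
$$f(x)=(\rho u\cdot x,\ \rho u)=\rho\,(h_P(u),u).$$
For $(K,L)=(Q,P)$, it says that $-z(u)$ has height $\rho$, and
$$g(x)=(-\rho u\cdot\Pi_Px,\ -\rho u)=-\rho\,(h_P(u),u).$$
This completes Step 2.

**Conclusion.** A convex combination of points of $Z$ has height $\rho$ only if every point with positive weight has height $\rho$. By Steps 1 and 2, $P$ is therefore in optimal position if and only if $0\in\operatorname{conv}W$.

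By Carathéodory's theorem in $\mathbb R^{d+1}$, this holds if and only if $0$ is a convex combination of at most $d+2$ vectors of $W$. Choosing one point $x$ for each such vector, this is exactly the existence of $R$ and $S$ with $|R|+|S|\le d+2$ satisfying conditions 2 and 3. ∎
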